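\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\eend}{end}
\newcommand\RS{{\rm RS}}
\newcommand\goe{\mathfrak g}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cS{\mathcal S}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Analytic torsion of (2,3,5) nilmanifolds]{Analytic torsion of (2,3,5) nilmanifolds by Witten deformation}
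\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haller's comparison between the analytic torsion of the Rumin complex and the Ray--Singer torsion on nilmanifolds with a generic rank two distribution.
After deforming the Rumin complex by a closed invariant 1-form, the comparison comes down to the equation $\det(1-U)=0$ for unipotent $U$.
All lattices and all unitary representations are treated at once, and the constant of comparison comes out as one.
\end{abstract}

\keywords{Analytic torsion; Rumin complex; (2,3,5) distribution; Nilmanifold; Witten deformation; Delocalized trace}

\subjclass[2010]{58J52 (primary) and 22E25, 58A30, 58J35}

\maketitle

\section{Introduction}\label{S:intro}

Rumin's complex \cite{R99,R01} is a hypoelliptic substitute for the de~Rham complex of a filtered manifold, and one may ask if its analytic torsion agrees with that of Ray and Singer \cite{RS71}.
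On contact manifolds this question has been studied by Rumin--Seshadri \cite{RS12} and Albin--Quan \cite{AQ22}.
Haller \cite{H22} defined the torsion for generic rank two distributions in dimension five and obtained a first comparison result on nilmanifolds.

Let $G$ be the simply connected nilpotent Lie group whose Lie algebra $\goe$ has a basis $X_1,\dotsc,X_5$ with non-trivial brackets
\[
	[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5.
\]
Fix a right invariant generic rank two distribution $\mathcal D$ on $G$, that is, the translates of a plane complementary to $[\goe,\goe]$, and a right invariant metric $\tilde g$ on $\mathcal D$.
For a lattice $\Gamma\subseteq G$ both pass to $M=G/\Gamma$.
A finite dimensional unitary representation $\rho$ of $\Gamma$ defines a flat bundle $F_\rho$ over $M$ with a parallel Hermitian metric.
The line $\sdet H^*(M;F_\rho)$ then carries two norms, the torsion $\|-\|_{\mathcal D,\tilde g}$ of the Rumin complex and the Ray--Singer torsion $\|-\|_\RS$.
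We write
\[
	R_\Gamma(\rho):=\|-\|_{\mathcal D,\tilde g}\big/\|-\|_\RS.
\]

\begin{theorem}\label{T:main}
We have $R_\Gamma(\rho)=1$ for all $\mathcal D$, $\tilde g$, $\Gamma$ and $\rho$ as above.
\end{theorem}

This contains the main result of \cite{H22}, stated there as Theorems~1.3 and~4.7.

\begin{corollary}\label{C:main}
The number $R_\Gamma(\rho)$ is independent of $\mathcal D$ and $\tilde g$, and $R_\Gamma(\rho\otimes\chi)=R_\Gamma(\rho)$ for each unitary character $\chi$ which is trivial on $\Tor H_1(\Gamma)$.
Moreover, $R_\Gamma(\chi)$ takes one and the same value for all lattices with two generators and all their unitary characters.
\end{corollary}

Only the proof is new.
In \cite{H22} the corollary is derived from two anomaly formulas, the behavior of the torsion under coverings, an explicit lattice into which all others embed, a theorem of Howe on representations of nilpotent groups, and the existence of dense $\GL_2(\Z)$-orbits on the torus.
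Theorem~\ref{T:main} was conjectured in the same paper and later proved by Haller \cite{H23b}.
That proof decomposes the Rumin complex into irreducible representations of $G$, determines their multiplicities, and sums their contributions by means of Epstein zeta functions.
It rests on the spectral computations and heat trace expansions of \cite{H23a}.

We use none of these results.
Instead we deform the de~Rham differential to $d+u\,df$, where $f\colon G\to\R$ is a homomorphism and $u>0$, and deform the Rumin complex accordingly.
By the trace formula, the logarithm of the deformed torsion is the sum of a contribution from the identity of $\Gamma$ and a contribution $I(u)$ from the other elements.
Homogeneity shows that the former tends to zero as $u\to0$, and that the latter tends to zero as $u\to\infty$.
The derivative $I'(u)$ can be computed from any contraction of the deformed complex, and the contraction given by Cartan's formula yields $I'(u)=0$.
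Hence the torsion is trivial whenever $F_\rho$ is acyclic.
The general case follows by continuity.

Apart from the definition of the torsion, the argument on the Rumin side uses two published results: Rumin's basic theorems on his complex, and the fact that heat kernels of homogeneous Rockland operators are Schwartz functions.
They are stated in Sections~\ref{SS:Rumin} and~\ref{SS:heat}.
The Ray--Singer torsion of nilmanifolds is well known.
We recall its value in Lemma~\ref{L:RS}, using the Cheeger--M\"uller theorem.

Several ideas are borrowed.
Witten's deformation \cite{W82} has been applied to the Ray--Singer torsion in \cite{BZ92,BFK96}, and with a nowhere vanishing 1-form in \cite{Le97,Ma98}.
Traces which omit the identity element were used for torsion by Lott \cite{Lo99}, and are extended to pseudodifferential operators in \cite{PSZ19}.
Expressing the variation of a torsion through a contraction built from a flow is familiar from work on Fried's conjecture, see \cite{CD19}.
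We average such contractions in the manner of Bogovski\u\i\ \cite{Bo79}, and we treat the parameter $u$ as an additional derivative, following Agmon \cite{A62}.

Section~\ref{S:trace} recalls the definitions and introduces the trace.
In Section~\ref{S:Witten} we show that $I(u)$ vanishes, and in Section~\ref{S:nil} we deduce Theorem~\ref{T:main}.

\section{Invariant operators on nilmanifolds}\label{S:trace}

All operators in this paper come from right invariant operators on $G$.
Brackets of operators are graded commutators, and $\str$ is the graded trace.

\subsection{The Rumin complex and its torsion}\label{SS:Rumin}

We grade $\goe$ by $\goe_{-1}=\mathcal D_e$, $\goe_{-2}=[\goe_{-1},\goe_{-1}]$ and $\goe_{-3}=[\goe_{-1},\goe_{-2}]$.
Let $\delta_r$ be the automorphism of $G$ which acts by $r^j$ on $\goe_{-j}$.
It scales the Haar measure by $r^{10}$.
Elements of $\goe$ are regarded as right invariant vector fields, and differential forms as functions with values in $\Lambda:=\Lambda^*\goe^*\otimes\C$.
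Put $E:=H^*(\goe;\C)$.
The metric $\tilde g$ determines a Haar measure and graded inner products on $E$ and $\Lambda$.
We will not need to know which ones.

The Rumin differentials $D_q\colon C^\infty(G,E^q)\to C^\infty(G,E^{q+1})$ are invariant differential operators, homogeneous of degree $N_{q+1}-N_q$, where
\[
	(N_0,\dotsc,N_5)=(0,1,4,6,9,10).
\]
By Rumin's construction, see \cite[Theorem~1]{R99} or \cite[Theorem~2.6]{R01}, there are invariant differential operators $L\colon C^\infty(G,E)\to C^\infty(G,\Lambda)$ and $p\colon C^\infty(G,\Lambda)\to C^\infty(G,E)$ which preserve the form degree, and an invariant differential operator $b$ on $C^\infty(G,\Lambda)$ which lowers it by one, such that
\begin{equation}\label{E:Rumin}
	dL=LD,\qquad pd=Dp,\qquad pL=1,\qquad Lp=1-[d,b].
\end{equation}
Furthermore, $D$ is exact on the smooth vectors of each non-trivial irreducible unitary representation of $G$, see \cite[Theorem~3]{R99} or \cite[Theorem~5.2]{R01}.

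Put $a_q:=6/(N_{q+1}-N_q)$, and let $N$ act by $N_q$ on $E^q$.
The operator
\begin{equation}\label{E:Delta}
	\Delta:=\bigoplus_q\Bigl((D_{q-1}D_{q-1}^*)^{a_{q-1}}+(D_q^*D_q)^{a_q}\Bigr)
\end{equation}
is homogeneous of degree $12$ and commutes with $D$, $D^*$ and $N$.
On sections of $E\otimes F_\rho$ over $M$ it has discrete spectrum.
For $\lambda\geq0$ let $P_\lambda$ be its spectral projection for the interval $[0,\lambda]$, and put
\[
	\zeta_\lambda(s):=\frac1{\Gamma(s)}\int_0^\infty t^s\str\bigl(N(1-P_\lambda)e^{-t\Delta}\bigr)\frac{dt}t,
\]
continued analytically from large $\Re s$.
The image of $P_\lambda$ is a finite dimensional complex whose cohomology is identified with $H^*(M;F_\rho)$ by $L$.
Its $L^2$ inner product thus induces a norm $\|-\|_{[0,\lambda]}$ on $\sdet H^*(M;F_\rho)$.
The torsion defined in \cite{H22} is
\begin{equation}\label{E:torsion}
	\|-\|_{\mathcal D,\tilde g}:=\exp\bigl(-\tfrac1{12}\zeta_\lambda'(0)\bigr)\,\|-\|_{[0,\lambda]}.
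\end{equation}
A change of $\lambda$ changes the two factors by reciprocal amounts.
The Ray--Singer torsion is given by the same formulas with the Hodge Laplacian, $N_q=q$, and $2$ in place of $12$.
If $F_\rho$ is acyclic, both torsions are positive numbers.

\subsection{The delocalized trace}

We identify an invariant operator with its convolution kernel, $(A\psi)(x)=\int_GA(g)\psi(g^{-1}x)\,dg$.
Then composition is convolution, $A^*(g)=A(g^{-1})^*$, and differential operators are the distributions supported at the identity $e$.

Let $\cS$ be the space of Schwartz functions on $G$ with values in $\eend(E\oplus\Lambda)$.
Let $\cA$ be the space of distributions which, for every neighborhood $U$ of $e$, can be written as
\begin{equation}\label{E:split}
	A=A_0+A_1,\qquad\text{$A_0$ compactly supported in $U$,}\quad A_1\in\cS.
\end{equation}
In other words, $A$ is smooth away from $e$ and Schwartz at infinity.
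Convolution on either side with a compactly supported distribution or a Schwartz function is continuous on $\cS$.
Hence $\cA$ is a $*$-algebra, graded by the change in form degree, and $\cS$ is an ideal.
All operators in \eqref{E:Rumin} belong to $\cA$.

The algebra $\cA$ acts on the smooth vectors of any unitary representation $\pi$ of $G$, tensored with $E\oplus\Lambda$, by $\pi(A)=\int_GA(g)\otimes\pi(g)\,dg$.
This applies to the representation $\pi_\rho$ by left translation on sections of $F_\rho$, that is, on functions with $\psi(x\gamma)=\rho(\gamma)^{-1}\psi(x)$ for $\gamma\in\Gamma$.
For $A\in\cS$, the operator $\pi_\rho(A)$ has the smooth kernel $\sum_\gamma A(x\gamma y^{-1})\otimes\rho(\gamma)$.
Therefore
\begin{equation}\label{E:Selberg}
	\str\pi_\rho(A)=\rk(\rho)\vol(M)\str A(e)+\tau(A),
\end{equation}
where, with a relatively compact fundamental domain $\Omega$,
\begin{equation}\label{E:tau}
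	\tau(A):=\sum_{e\neq\gamma\in\Gamma}\tr\rho(\gamma)\int_\Omega\str A(x\gamma x^{-1})\,dx.
\end{equation}

Let $|\cdot|$ be a homogeneous norm on $G$, so that $|\delta_rg|=r|g|$.
For $x\in\Omega$ and $\gamma\neq e$ the ratio $|x\gamma x^{-1}|/|\gamma|$ is bounded away from zero, and $\sum_{\gamma\neq e}|\gamma|^{-j}$ converges for $j>10$.
Hence there is $\varepsilon>0$ such that
\begin{equation}\label{E:bound}
	|\tau(A)|\leq C_j\rk(\rho)\sup_{|g|\geq\varepsilon}|g|^j\,\|A(g)\|,\qquad j>10.
\end{equation}
In particular, \eqref{E:tau} makes sense for all $A\in\cA$.

\begin{lemma}\label{L:trace}
The functional $\tau$ vanishes on differential operators and on graded commutators in $\cA$.
Moreover, $\tau(A^*)=\overline{\tau(A)}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:bound}, and the last one from the substitution $\gamma\mapsto\gamma^{-1}$.
To show $\tau([A,B])=0$, decompose $A$ and $B$ as in \eqref{E:split}.
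If $U$ is small, then $[A_0,B_0]$ is supported in $\{|g|<\varepsilon\}$ and does not contribute.
We may thus assume that one of $A$ and $B$ is a Schwartz function.
Then $\str[A,B](e)=0$, since $(AB)(e)=\int_GA(g)B(g^{-1})\,dg$.
Also $\str[\pi_\rho(A),\pi_\rho(B)]=0$, since one operator is smoothing, while the other and its adjoint are continuous on smooth sections.
Now apply \eqref{E:Selberg}.
\end{proof}

The next lemma will allow us to exchange one contraction for another.

\begin{lemma}\label{L:exchange}
Let $Q,\dot Q\in\cA$ have degree $1$ and $J,B\in\cA$ degree $-1$, all acting on $E$ or all acting on $\Lambda$.
If $[Q,J]=1$ and $[Q,\dot Q]=0=[Q,B]$, then $\tau(B\dot Q)=0$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $B\dot Q=[Q,JB\dot Q]$.
\end{proof}

\section{Witten deformation of the Rumin complex}\label{S:Witten}

The image of $\Gamma$ in $G/[G,G]\cong\R^2$ is a lattice \cite[Chapter~II]{R72}.
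We may therefore fix a homomorphism $f\colon G\to\R$ with $f(\Gamma)=\Z$.
Its derivative $\goe\to\R$ is denoted by $f$ too, and $\omega$ denotes exterior multiplication with the bi-invariant form $df$.

For an invariant differential operator $A$ and $u\in\R$, the conjugate $e^{-uf}Ae^{uf}$ is obtained by substituting $X+uf(X)$ for each $X\in\goe$.
It is again invariant, and polynomial in $u$.
In this way we define $d_u=d+u\omega$, $D_u$, $L_u$, $p_u$ and $b_u$, which still satisfy \eqref{E:Rumin}.
We define $\Delta_u$ by inserting $D_u$ and $(D_u)^*$ in \eqref{E:Delta}.
A dot indicates the derivative with respect to $u$.

\subsection{A contraction}

The following computation is the heart of the proof.

\begin{lemma}\label{L:K}
For each $u\neq0$ there exists $K\in\cA$ of degree $-1$, acting on $E$, such that
\[
	[D_u,K]=1\qquad\text{and}\qquad\tau(K\dot D_u)=0.
\]
\end{lemma}

\begin{proof}
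Replacing $f$ with $-f$ if necessary, we assume $u>0$.
We first treat the de~Rham complex.
Let $T_g$ be the push-forward of forms under left translation by $g$.
Its convolution kernel is $\Ad_g^*$ times the Dirac mass at $g$, and it commutes with $d_u$.
If $X\in\goe$ and $f(X)=1$, then Cartan's formula gives
\[
	\bigl[d_u,e^{-us}\iota_XT_{\exp sX}\bigr]
	=e^{-us}(\mathcal L_X+u)T_{\exp sX}
	=-\tfrac\partial{\partial s}\bigl(e^{-us}T_{\exp sX}\bigr).
\]
Choose a smooth, compactly supported probability density $\phi(X)\,dX$ on the hyperplane $\{f=1\}\subseteq\goe$.
Then
\[
	H:=\int_{f(X)=1}\int_0^\infty e^{-us}\iota_XT_{\exp sX}\,ds\,\phi(X)\,dX
\]
satisfies $[d_u,H]=1$.
We normalize $dX$ so that the Haar measure is $s^4\,ds\,dX$ in the coordinates $g=\exp sX$.
The kernel of $H$ is then
\[
	H(\exp sX)=s^{-4}e^{-us}\phi(X)\,\iota_X\Ad^*_{\exp sX},\qquad s>0,\quad f(X)=1,
\]
extended by zero to $\{f\leq0\}$.
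It is supported in a closed cone which meets $\{f=0\}$ only at $e$.
It is smooth away from $e$ and, as $\Ad^*$ is polynomial, it decays exponentially with all derivatives.
Hence $H\in\cA$.

The endomorphism $\iota_X\omega$ of $\Lambda$ is a projection onto $\Lambda^*X^\perp\otimes\C$, where $X^\perp\subseteq\goe^*$ is the annihilator of $X$.
For $g=\exp sX$, the map $\Ad_g^*$ commutes with $\omega$, preserves $X^\perp$, and is unipotent.
Consequently,
\begin{equation}\label{E:unipotent}
	\str\bigl(\iota_X\Ad_g^*\omega\bigr)=\det\bigl(1-\Ad_g^*|_{X^\perp}\bigr)=0.
\end{equation}
This shows $\tau(H\omega)=0$.

We now drop the subscript $u$ and put $K:=pHL$.
From \eqref{E:Rumin} we get $[D,K]=pL=1$.
Differentiating $LD=dL$ gives $L\dot D=\omega L+d\dot L-\dot LD$.
Together with $Hd=1-dH$ and $pd=Dp$, this yields
\[
	K\dot D=pH\omega L+p\dot L-[D,pH\dot L].
\]
As $p\dot L$ is a differential operator, Lemma~\ref{L:trace} shows $\tau(K\dot D)=\tau(LpH\omega)$.
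By \eqref{E:Rumin}, the element $B:=LpH+b-H$ satisfies $[d,B]=0$.
Since $[d,\omega]=0$, Lemma~\ref{L:exchange} gives $\tau(B\omega)=0$.
As $b\omega$ is a differential operator, we conclude
\[
	\tau(K\dot D)=\tau(H\omega)-\tau(b\omega)=0.\qedhere
\]
\end{proof}

\subsection{The heat kernel}\label{SS:heat}

We use the following standard result.

\begin{theorem}[Folland--Stein]\label{T:FS}
Let $A$ be a square matrix of invariant differential operators on a graded nilpotent Lie group of homogeneous dimension $n$.
Suppose $A$ is homogeneous of degree $m>0$, formally selfadjoint, non-negative, and Rockland, i.e., injective on the smooth vectors of each non-trivial irreducible unitary representation.
Then $e^{-tA}$ has convolution kernel $r^{-n}k(\delta_r^{-1}x)$, where $r=t^{1/m}$ and $k$ is a Schwartz function with integral $1$.
\end{theorem}

For scalar operators this is \cite[Theorem~4.25]{FS82}.
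The proof for matrices is the same, cf.~\cite[Section~4]{DH20}.
Indeed, $\partial_t+A$ is Rockland on the product of the group with $\R$, hence hypoelliptic \cite[Theorem~A]{DH22}.
The heat kernel of the Friedrichs extension, continued by zero to $t\leq0$, is a homogeneous fundamental solution of this operator.
It is therefore smooth away from the origin, and vanishes to infinite order at $t=0$, $x\neq e$.
By homogeneity this means that $k$ is a Schwartz function.
Its integral is $1$ because $e^{-tA}\to1$ strongly as $t\to0$.

Applied on $G\times\R$, the theorem provides all the estimates in $u$ and $t$ that we need.
From now on $r:=t^{1/12}$.

\begin{lemma}\label{L:heat}
There is a Schwartz function $\Psi\colon\R\times G\to\eend(E)$ with $\int_G\Psi(0,g)\,dg=1$ such that
\begin{equation}\label{E:W}
	W_{u,t}(g):=r^{-10}\,\Psi\bigl(ru,\delta_r^{-1}g\bigr)
\end{equation}
satisfies $(\partial_t+\Delta_u)W_{u,t}=0$ and $W_{u,t}^*=W_{u,t}$, for all $u\in\R$ and $t>0$.
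\end{lemma}

\begin{proof}
Let $y$ be the second coordinate on $G\times\R$, and assign degree one to $\partial_y$.
Substituting $-i\partial_y$ for $u$ in $D_u$ and $\Delta_u$, we obtain invariant operators $\mathbf D$ and $\mathbf\Delta$ on this group which are related by \eqref{E:Delta}.
As $f$ vanishes on $\goe_{-2}\oplus\goe_{-3}$, the operator $\mathbf D_q$ is homogeneous of the same degree as $D_q$.
Hence $\mathbf\Delta$ is homogeneous of degree $12$, formally selfadjoint and non-negative.

An irreducible unitary representation of $G\times\R$ has the form $\pi\otimes e^{iuy}$, and it maps $\mathbf D$ to $\pi(D_u)$.
If the representation is non-trivial, this complex is exact on smooth vectors.
For $u=0$ this is Rumin's theorem, and for $u\neq0$ the complex is contracted by $\pi(K)$.
A smooth vector in the kernel of $\pi(\Delta_u)$ is annihilated by $\pi(D_u)$ and its adjoint.
It is thus exact and orthogonal to all exact vectors, hence zero.
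So $\mathbf\Delta$ is Rockland.
With $k$ from Theorem~\ref{T:FS}, put $\Psi(u,g):=\int_\R k(g,y)e^{-iuy}\,dy$.
Then $W_{u,t}$ is the Fourier transform in $y$ of the kernel of $e^{-t\mathbf\Delta}$, and the assertions follow.
\end{proof}

By \eqref{E:W}, convolution with $W_{u,t}$ on either side tends to the identity on Schwartz functions as $t\to0$.
Schwartz solutions of the heat equation are determined by their initial values, for their $L^2$ norm is non-increasing.
As usual, this implies that $W_{u,t}$ is a semigroup commuting with $N$, $D_u$ and $D_u^*$, and that Duhamel's formula holds in $\cS$:
\begin{equation}\label{E:Duhamel}
	\dot W_{u,t}=-\int_0^tW_{u,t-t'}\,\dot\Delta_u\,W_{u,t'}\,dt'.
\end{equation}
Uniqueness on $M$ likewise shows that $\pi_\rho(W_{u,t})$ is the heat operator $e^{-t\Delta_u}$ on sections of $E\otimes F_\rho$.
Hence \eqref{E:Selberg} becomes
\begin{equation}\label{E:heattrace}
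	\str\bigl(Ne^{-t\Delta_u}\bigr)=r^{-10}\alpha(ru)+\theta(u,t),\qquad\theta(u,t):=\tau(NW_{u,t}),
\end{equation}
where $\alpha(u):=\rk(\rho)\vol(M)\str(N\Psi(u,e))$ is a Schwartz function on $\R$.
From \eqref{E:bound} and \eqref{E:W} we read off
\begin{equation}\label{E:theta}
	|\theta(u,t)|+|\dot\theta(u,t)|\leq C_{j,l}\,r^j\,(1+r|u|)^{-l},\qquad j\geq2,\quad l\geq0.
\end{equation}

Finally, if $u\neq0$ and $B\in\cA$ acts on $E$, then
\begin{equation}\label{E:limits}
	\lim_{t\to0}\tau(W_{u,t}B)=\tau(B)\qquad\text{and}\qquad\lim_{t\to\infty}\tau(W_{u,t}B)=0.
\end{equation}
For the first limit, write $B=B_0+B_1$ as in \eqref{E:split} with $U$ small.
Then $W_{u,t}B_1\to B_1$ in $\cS$.
Moreover, $\tau(W_{u,t}B_0)$ only involves $W_{u,t}$ outside a fixed neighborhood of $e$, where all its Schwartz seminorms tend to zero.
For the second limit, note that $W_{u,t}\to0$ in $\cS$ as $t\to\infty$, because $\Psi$ decays rapidly in its first variable.

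\subsection{Dependence on the parameter}

We can now dispose of the contribution of the non-trivial elements of $\Gamma$.

\begin{proposition}\label{P:I}
For all $u>0$ we have
\[
	I(u):=\int_0^\infty\theta(u,t)\,\frac{dt}t=0.
\]
\end{proposition}

\begin{proof}
By \eqref{E:theta} with $j=2$ and $l=3$, the integral converges, it may be differentiated under the integral sign, and $|I(u)|\leq Cu^{-2}$.
It thus suffices to show $I'(u)=0$.

We omit the subscript $u$ and begin with the usual variational computation, cf.~\cite{RS71,RS12} and \cite[Section~2.5]{H22}.
Lemma~\ref{L:trace} and \eqref{E:Duhamel} give $\dot\theta=-t\,\tau(NW_t\dot\Delta)$.
Let $\sigma$ act by $(D_q^*D_q)^{a_q-1}D_q^*$ in degree $q+1$, so that $[D,\sigma]=\Delta$.
In the derivative of \eqref{E:Delta}, the factor $\dot D_q$ occurs $a_q$ times in degree $q$ and $a_q$ times in degree $q+1$.
As $\tau$ is a graded trace, these terms contribute
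\[
	a_q(N_q-N_{q+1})\,\tau(W_t\sigma\dot D_q)=-6\,\tau(W_t\sigma\dot D_q)
\]
to $\tau(NW_t\dot\Delta)$.
The terms containing $\dot D_q^*$ are their adjoints and contribute the complex conjugate.
Hence
\[
	\dot\theta=12\,t\,\Re\,\tau(W_t\sigma\dot D).
\]

Take $K$ from Lemma~\ref{L:K}.
Then $[D,W_t(\sigma-\Delta K)]=0$, and differentiating $D^2=0$ gives $[D,\dot D]=0$.
By Lemma~\ref{L:exchange} we may replace $\sigma$ with $\Delta K$ and obtain
\[
	\dot\theta=12\,t\,\Re\,\tau(W_t\Delta K\dot D)=-12\,t\,\tfrac\partial{\partial t}\,\Re\,\tau(W_tK\dot D).
\]
Integrating with the help of \eqref{E:limits}, we find $I'(u)=12\,\Re\,\tau(K\dot D)=0$.
\end{proof}

\begin{remark}
On the circle $\R/\Z$ the space $X^\perp$ is zero, and the determinant in \eqref{E:unipotent} equals one.
For a character with $\rho(1)=z$, the same computation gives $I'(u)=2\,\Re\sum_{n\geq1}z^ne^{-nu}$ and $I(u)=2\log|1-ze^{-u}|$.
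As $u\to0$ this recovers the familiar torsion of the circle.
\end{remark}

\section{Computation of the torsion}\label{S:nil}

It remains to let $u$ tend to zero and to compare with the Ray--Singer torsion.
For the latter we use the unitary representations $\rho_v:=e^{-ivf}\rho$, $v\in\R$.
Multiplication with $e^{ivf}$ identifies sections of $F_\rho$ isometrically with sections of $F_{\rho_v}$.

\subsection{The acyclic case}

Let $P_\lambda(u,v)$ and $\zeta_\lambda(s;u,v)$ be the spectral projection and the zeta function of $\Delta_u$ acting on sections of $E\otimes F_{\rho_v}$.

\begin{lemma}\label{L:cont}
Suppose $\lambda\geq0$ is not an eigenvalue for $(u,v)=(0,0)$.
Then $P_\lambda(u,v)\colon L^2\to C^\infty$ and $\zeta_\lambda'(0;u,v)$ are continuous in $(u,v)$ near $(0,0)$.
\end{lemma}

\begin{proof}
Under the identification above, the heat operator is $\pi_\rho(e^{-ivf}W_{u,t})$.
Its smooth kernel depends continuously on $u$, $v$ and $t>0$.
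Taking $t=1$ we see that, near $(0,0)$, the spectrum stays away from $\lambda$, and that $P_\lambda$ and the finitely many eigenvalues below $\lambda$ vary continuously.
Moreover, $\str(N(1-P_\lambda)e^{-t\Delta_u})$ decays exponentially for $t\geq1$, uniformly in $(u,v)$.
This takes care of the integral over $[1,\infty)$ in the definition of $\zeta_\lambda$, and of the contribution of $P_\lambda$ to the integral over $[0,1]$.

For the rest we use \eqref{E:heattrace}.
The term $\theta$ contributes an entire function of $s$ which is continuous in $(u,v)$, since \eqref{E:theta} is uniform in $v$.
Expanding $\alpha(u)=\sum_{j=0}^{10}\alpha_ju^j+O(u^{11})$, we get
\[
	\int_0^1t^sr^{-10}\alpha(ru)\,\frac{dt}t=\sum_{j=0}^{10}\frac{12\,\alpha_ju^j}{12s+j-10}+\beta(s,u),
\]
where $\beta$ is jointly continuous and holomorphic in $s$ for $\Re s>-1/12$.
The factor $1/\Gamma(s)$ removes the pole at $s=0$.
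\end{proof}

\begin{proposition}\label{P:acyclic}
If $H^*(M;F_\rho)=0$, then the torsion of the Rumin complex is one.
\end{proposition}

\begin{proof}
By assumption $\Delta$ has no kernel, and the same holds for $\Delta_u$ if $u>0$ is small.
We take the Mellin transform of \eqref{E:heattrace} and substitute $r/u$ for $r$ in the first term.
This gives
\[
	\zeta_0(s;u,0)=u^{10-12s}Z(s)+\frac1{\Gamma(s)}\int_0^\infty t^s\theta(u,t)\,\frac{dt}t.
\]
Here $Z(s):=\frac{12}{\Gamma(s)}\int_0^\infty r^{12s-11}\alpha(r)\,dr$ is independent of $u$ and extends holomorphically to $s=0$, as $\alpha$ is a Schwartz function.
The last integral in the display is entire in $s$ by \eqref{E:theta}.
Hence
\[
	\zeta_0'(0;u,0)=u^{10}\bigl(Z'(0)-12Z(0)\log u\bigr)+I(u).
\]
By Proposition~\ref{P:I}, the right hand side tends to zero as $u\to0$.
Lemma~\ref{L:cont} now gives $\zeta_0'(0;0,0)=0$.
\end{proof}

\subsection{Comparison with the Ray--Singer torsion}

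The next lemma is classical, cf.~\cite{Mi68,F83}.

\begin{lemma}\label{L:RS}
For all $v$ outside a closed discrete subset of $\R$, the bundle $F_{\rho_v}$ is acyclic and its Ray--Singer torsion is one.
\end{lemma}

\begin{proof}
The homomorphism $f$ induces a fibration $M\to\R/\Z$.
Let $\Sigma$ be a fiber.
Choose $X\in\goe$ with $f(X)=1$ which projects to an irrational direction on the 2-torus $G/[G,G]\Gamma$.
Left translation by $\exp X$ restricts to a diffeomorphism of $\Sigma$ without periodic points, and $M$ is its mapping torus.
Let $\mu$ be the induced monodromy on $H^*(\Sigma;F_\rho)$.
The Lefschetz fixed point theorem with flat coefficients gives $\str\mu^n=0$ for $n\geq1$.
Hence
\[
	\sdet(1-z\mu)=\exp\Bigl(-\sum_{n\geq1}\frac{z^n}n\str\mu^n\Bigr)=1
\]
for small $z$, and therefore as a rational function of $z$.

The monodromy for $\rho_v$ is $z\mu$ with $z=e^{\pm iv}$, the sign depending on conventions.
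With finitely many exceptions for $z$, the map $1-z\mu$ is invertible.
In this case $F_{\rho_v}$ is acyclic by the Wang sequence, and its Reidemeister torsion is $|\sdet(1-z\mu)|^{\pm1}=1$ by Milnor's formula for mapping tori \cite{Mi68,F83}.
For acyclic unitary flat bundles over a closed manifold, the Reidemeister and Ray--Singer torsions agree \cite{Ch79,M78}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:acyclic} and Lemma~\ref{L:RS}, we have $R_\Gamma(\rho_v)=1$ for all small $v\neq0$.
It remains to see that $R_\Gamma(\rho_v)$ is continuous at $v=0$.
The argument for this last step is the one in \cite[Section~3.6]{H22}.

Choose $\lambda>0$ below all positive eigenvalues of $\Delta$ and of the Hodge Laplacian with coefficients in $F_\rho$.
By Lemma~\ref{L:cont}, the number $\zeta_\lambda'(0;0,v)$ and the projection $P_v:=P_\lambda(0,v)$ are continuous near $v=0$.
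The same is true of their counterparts for the Hodge Laplacian, as for any smooth family of Laplace type operators \cite[Chapter~9]{BGV92}.
Denote the spectral projection of the latter by $P_v^\RS$.
Then
\[
	\ell_v:=P_v^\RS L\colon\img P_v\to\img P_v^\RS
\]
is a continuous family of chain maps inducing the identity on $H^*(M;F_{\rho_v})$.
At $v=0$ both complexes have zero differential.
Hence $\ell_0$ is invertible, and so is $\ell_v$ for small $v$.
The quotient of the two norms $\|-\|_{[0,\lambda]}$ is then $\sdet(\ell_v^*\ell_v)^{-1/2}$, which is continuous in $v$.
In view of \eqref{E:torsion}, this shows $R_\Gamma(\rho)=\lim_{v\to0}R_\Gamma(\rho_v)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A62}
S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{AQ22}
P.~Albin and H.~Quan, \emph{Sub-Riemannian limit of the differential form heat kernels of contact manifolds}, Int. Math. Res. Not. (2022); arXiv:1912.02326.

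\bibitem{BGV92}
N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BZ92}
J.-M.~Bismut and W.~Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque \textbf{205} (1992).

\bibitem{Bo79}
M.~E.~Bogovski\u\i, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

\bibitem{BFK96}
D.~Burghelea, L.~Friedlander and T.~Kappeler, \emph{Asymptotic expansion of the Witten deformation of the analytic torsion}, J. Funct. Anal. \textbf{137} (1996), 320--363.

\bibitem{CD19}
Y.~Chaubet and N.~V.~Dang, \emph{Dynamical torsion for contact Anosov flows}, arXiv:1911.09931.

\bibitem{Ch79}
J.~Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. \textbf{109} (1979), 259--322.

\bibitem{DH20}
S.~Dave and S.~Haller, \emph{The heat asymptotics on filtered manifolds}, J. Geom. Anal. \textbf{30} (2020), 337--389; arXiv:1712.07104.

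\bibitem{DH22}
S.~Dave and S.~Haller, \emph{Graded hypoellipticity of BGG sequences}, Ann. Global Anal. Geom. \textbf{62} (2022), 721--789; arXiv:1705.01659.

\bibitem{FS82}
G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton University Press, 1982.

\bibitem{F83}
D.~Fried, \emph{Homological identities for closed orbits}, Invent. Math. \textbf{71} (1983), 419--442.

\bibitem{H22}
S.~Haller, \emph{Analytic torsion of generic rank two distributions in dimension five}, J. Geom. Anal. \textbf{32} (2022); arXiv:2107.02062.

\bibitem{H23a}
S.~Haller, \emph{Regularized determinants of the Rumin complex in irreducible unitary representations of the (2,3,5) nilpotent Lie group}, arXiv:2309.11159.

\bibitem{H23b}
S.~Haller, \emph{Analytic torsion of nilmanifolds with (2,3,5) distributions}, arXiv:2311.16647.

\bibitem{Le97}
Y.~Lee, \emph{Mapping torus and the asymptotic expansion of $\log T(M,\varphi)(t)$}, Kangweon-Kyungki Math. J. \textbf{5} (1997), 17--27.

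\bibitem{Lo99}
J.~Lott, \emph{Delocalized $L^2$-invariants}, J. Funct. Anal. \textbf{169} (1999), 1--31.

\bibitem{Ma98}
J.~Marcsik, \emph{Analytic torsion and closed one forms}, Ph.D. thesis, Ohio State University, 1998.

\bibitem{Mi68}
J.~Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{M78}
W.~M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem{PSZ19}
P.~Piazza, T.~Schick and V.~F.~Zenobi, \emph{Mapping analytic surgery to homology, higher rho numbers and metrics of positive scalar curvature}, arXiv:1905.11861.

\bibitem{R72}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RS71}
D.~B.~Ray and I.~M.~Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

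\bibitem{R99}
M.~Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 985--990.

\bibitem{R01}
M.~Rumin, \emph{Around heat decay on forms and relations of nilpotent Lie groups}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{19} (2001), 123--164.

\bibitem{RS12}
M.~Rumin and N.~Seshadri, \emph{Analytic torsions on contact manifolds}, Ann. Inst. Fourier \textbf{62} (2012), 727--782.

\bibitem{W82}
E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
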